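# Hyperelliptic curves of every genus in characteristic two: exact counts and fields of moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona, Nart and Pujolàs counted the curves of genus two over $\mathbb F_{2^m}$ up to isomorphism, in total and by ramification type. They also proved that, over perfect fields of characteristic two, a curve of genus two is defined over its field of moduli. We extend these results to hyperelliptic curves of every genus. The total count is given by a closed formula. The count by ramification type is obtained for Artin–Schreier curves in every characteristic. The descent theorem is proved over all fields of characteristic two, perfect or not.

## 1. Introduction

Curves are smooth, projective and geometrically irreducible. Let $\operatorname{hyp}(g,q)$ be the number of $\mathbb F_q$-isomorphism classes of hyperelliptic curves of genus $g\ge2$ over $\mathbb F_q$. Let $\operatorname{sd}(g,q)$ be the number of these classes that are *self-dual*, that is, isomorphic to their own hyperelliptic twist.

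### Previous results

For odd $q$, Nart [Na] found closed formulas for both numbers in every genus. For $q=2^m$ the ramification is wild, and the best results known to me are the following.

* Cardona, Nart and Pujolàs [CNP] proved that $\operatorname{hyp}(2,q)=2q^3+q^2+q-2+[8]_{4\mid m}$, and counted the curves of each ramification type. Here $[a]_{\mathcal P}$ means $a$ if $\mathcal P$ holds and $0$ otherwise.
* Nart and Sadornil [NS] treated genus three.
* Genera $4$, $5$, $6$ were enumerated by computer for $q=2$ [Xa, Dr, HKL]. Borodin and May [BM] give an enumeration algorithm for larger fields.
* In every genus, the count *weighted* by $1/|\operatorname{Aut}|$ equals $q^{2g-1}$ (Bergström [Be]).

For Artin–Schreier curves in odd characteristic $p$, Ho and Pries [HP] computed weighted counts in genus at most $5(p-1)/2$ and for at most three branch points, with partial results for four.

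On fields of moduli, [CNP] proves that a curve of genus two whose field of moduli is a perfect field of characteristic two has a model over that field. The analogous statement fails in other characteristics [Me]. Huggins [Hu] treats hyperelliptic curves of arbitrary genus in characteristic different from two.

### New results

We write $\varphi$ and $\mu$ for the Euler and Möbius functions, and $(a,b)$ for the greatest common divisor.

**Theorem A.** *Let $q$ be a power of $2$ and $g\ge2$. Then*

$$
\begin{aligned}
\operatorname{hyp}(g,q)={}&2q^{2g-1}+I_g+2\sum_{1<n\mid(2g+1,\,q-1)}\varphi(n)\frac{q^{(2g+1)/n}+1}{q+1}\\
&+\sum_{h\in\{g,g+1\}}\ \sum_{1<n\mid(h,\,q-1)}\varphi(n)\frac{q^{2h/n}-1}{q+1}\\
&+\sum_{h\in\{g,g+1\}}\ \sum_{1<n\mid(h,\,q+1)}\varphi(n)(q-1)\frac{q^{2h/n}-(-1)^{h/n}}{q^2+1}.
\end{aligned}
$$

*The term $I_g$ and the number of self-dual curves are as follows.*

| | $I_g$ | $\operatorname{sd}(g,q)$ |
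|---|---|---|
| $g$ even | $q^{g-1}(q-1)$ | $q^{g-2}(q-1)(q+2)$ |
| $g$ odd | $q^{g-2}(q-1)(2q+1)$ | $q^{g-2}(q-1)$ |

Together with [Na], this determines $\operatorname{hyp}(g,q)$ and $\operatorname{sd}(g,q)$ for every genus and every finite field.

Theorem A comes from a finer count that holds in every characteristic. Let $k=\mathbb F_q$ have characteristic $p$. An *Artin–Schreier pair* $(C,H)$ is a curve $C/k$ with a subgroup $H\subset\operatorname{Aut}_k(C)$ of order $p$ such that $C/H\cong\mathbb P^1_k$. It has an equation $y^p-y=u(x)$ in which each pole $P$ of $u$ has order $e_P$ prime to $p$. Its *type* is the monomial

$$w(C,H)=\prod_P X_{\deg P,\;e_P}$$

in variables $X_{d,e}$, where $P$ runs over the poles, viewed as places of $k(x)$. The type records the ramification divisor together with its Galois structure. It determines the $p$-rank, and it determines the genus by [St, Prop. 3.7.8]:

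$$2g=(p-1)\Big(\sum_P(e_P+1)\deg P-2\Big).\tag{1}$$

If $g>(p-1)^2$, then $H$ is unique. Indeed, two distinct rational subfields of index $p$ generate $k(C)$, which forces $g\le(p-1)^2$ by Riemann's inequality [St, Cor. 3.11.4]. In this range, which for $p=2$ is $g\ge2$, counting pairs is therefore the same as counting curves.

To state the count we define three kinds of power series.

**(i)** Put $c(d,e)=(q^d-1)q^{d(e-1-\lfloor e/p\rfloor)}$. For $n\ge1$ and a function $\nu$ on the positive integers, put

$$
b_{n,\nu}(d,f)=\frac{\varphi(f)}{dn}\sum_{\substack{j\mid d\\ (j,n)\mid n/f}}\mu(j)\,(j,n)\,\nu(d/j)\qquad(f\mid n),
$$

$$
\Pi_{n,\nu}=\prod_{d\ge1}\prod_{f\mid n}\Big(1+\sum_{e\ge1,\ p\nmid e}c(d,e)\,X_{df,e}^{\,n/f}\Big)^{b_{n,\nu}(d,f)}.
$$

We use the functions $\nu_1(d)=q^d+1$, $\nu_0(d)=q^d$ and $\nu_\pm(d)=q^d-(\pm1)^d$.

**(ii)** For $p\nmid n$ and $a\in\mathbb Z/n$, let $e_1<e_2<\cdots$ be the positive integers that are prime to $p$ and congruent to $a$ modulo $n$. Put

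$$R_d(n,a)=1+\sum_{i\ge1}(q^d-1)q^{d(i-1)}X_{d,e_i}.$$

**(iii)** Put $\ell_0=p$, $\ell_j=q^j$ for $1\le j<p$, and $\ell_j=p\,q^{j-\lfloor j/p\rfloor}$ for $j\ge p$. Put

$$\Lambda=p+\sum_{j\ge1}(\ell_j-\ell_{j-1})\,X_{1,\;p(j-1)+1}.$$

**Theorem B.** *For every monomial $w\ne1$, the number of $k$-isomorphism classes of Artin–Schreier pairs of type $w$ is the coefficient of $w$ in $\mathcal N/(p-1)$, where*

$$
\begin{aligned}
\mathcal N={}&\frac{p\,\Pi_{1,\nu_1}}{q^3-q}+\frac{\Lambda\,\Pi_{p,\nu_0}}{q}
+\sum_{1<n\mid q-1}\frac{\varphi(n)\,\Pi_{n,\nu_+}}{2(q-1)}\sum_a\varepsilon_aR_1(n,a)R_1(n,-a)\\
&+\sum_{1<n\mid q+1}\frac{\varphi(n)\,\Pi_{n,\nu_-}}{2(q+1)}\sum_a\varepsilon_aR_2(n,a).
\end{aligned}
$$

*Here $a$ runs over the elements of $\mathbb Z/n$ with $(p-1)a=0$, and $\varepsilon_0=p$, while $\varepsilon_a=1$ for $a\neq0$.*

The last result concerns descent. Its hypothesis holds for every hyperelliptic curve.

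**Theorem C.** *Let $C$ be a curve of genus at least $2$ over a separably closed field $\Omega$ of characteristic $2$. Suppose that $C/\operatorname{Aut}(C)$ has genus $0$.*

1. *Suppose that $\Omega$ is the separable closure of an arbitrary field $k$, and that ${}^\sigma C\cong C$ for all $\sigma\in\operatorname{Gal}(\Omega/k)$. Then $C$ has a model over $k$. If $k$ is perfect and $C$ is hyperelliptic, the model has an equation $y^2+y=u(x)$ with $u\in k(x)$.*
2. *If $\Omega$ is algebraically closed, then $C$ has a smallest field of definition in $\Omega$.*

**Methods.** Burnside's lemma for $\mathrm{PGL}_2(k)$, combined with counting on cyclic quotients of $\mathbb P^1$, is the method used for finite subsets of $\mathbb P^1$ in [LMNX, Na]. A wild cover is not determined up to twist by its branch set, so we apply the method to the whole group of Artin–Schreier classes. The main additional step is to describe the classes fixed by an element of order $p$ (Section 5). Theorem C is a short deduction from the rational point argument of Dèbes and Emsalem [DE] and from the classical construction of fields of moduli by Matsusaka and Koizumi (see [Ko]).

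## 2. Artin–Schreier classes

In Sections 2–7, $k=\mathbb F_q$, $K=k(x)$ and $\wp(v)=v^p-v$. For a place $P$ of $K$ with valuation ring $\mathcal O_P$ and maximal ideal $\mathfrak m_P$, put

$$A=K/\wp K,\qquad A_0=k/\wp k,\qquad A_P=K/(\mathcal O_P+\wp K).$$

The group $A_0$ has order $p$. Partial fractions give $K/k\cong\bigoplus_PK/\mathcal O_P$, and $\wp$ is injective on $K/k$. The snake lemma therefore gives a $\mathrm{PGL}_2(k)$-equivariant exact sequence

$$0\to A_0\to A\to\bigoplus_PA_P\to0.\tag{2}$$

Let $A_P^{\le e}$ be the image of $\mathfrak m_P^{-e}$ in $A_P$. The poles of an element of $\wp K$ have order divisible by $p$, and the residue fields are perfect. Hence, for $e\ge1$,

$$
A_P^{\le e}/A_P^{\le e-1}=\begin{cases}\mathfrak m_P^{-e}/\mathfrak m_P^{-e+1}&\text{if }p\nmid e,\\0&\text{if }p\mid e.\end{cases}\tag{3}
$$

The *break* of an element of $A_P$ is the least $e\ge0$ such that the element lies in $A_P^{\le e}$. If $\deg P=d$, then $|A_P^{\le e}|=q^{d(e-\lfloor e/p\rfloor)}$. For $p\nmid e$, exactly $c(d,e)$ elements have break $e$.

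For $u\in A$, let $e_P(u)$ be the break of its image in $A_P$. Put $w(u)=\prod_PX_{\deg P,\,e_P(u)}$, with the convention $X_{d,0}=1$. Then $w(u)=1$ exactly when $u\in A_0$, and each monomial arises from only finitely many $u$.

By Artin–Schreier theory, the elements of $A\setminus A_0$ classify pairs $(C,H)$ equipped with a generator of $H$ and an isomorphism $C/H\cong\mathbb P^1$. The type of the pair is $w(u)$. Isomorphism classes of pairs are therefore the orbits of $\mathbb F_p^*\times\mathrm{PGL}_2(k)$ on $A\setminus A_0$. Put

$$F(\lambda,\gamma)=\sum_{u\in A,\ \gamma u=\lambda u}w(u)\qquad(\lambda\in\mathbb F_p^*,\ \gamma\in\mathrm{PGL}_2(k)).$$

By Burnside's lemma, the number of pairs of type $w\ne1$ is the coefficient of $w$ in

$$\frac1{(p-1)(q^3-q)}\sum_{\lambda,\gamma}F(\lambda,\gamma).\tag{4}$$

If $\gamma$ has order $n$ and $\lambda^n\ne1$, then $F(\lambda,\gamma)=1$. Such terms may be ignored.

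The elements of $\mathrm{PGL}_2(k)$ are of the following four familiar kinds. The last column assigns a function $\nu$ to each kind.

| kind | order $n$ | number of elements | fixed points | $\nu$ |
|---|---|---|---|---|
| identity | $1$ | $1$ | all | $\nu_1$ |
| unipotent | $p$ | $q^2-1$ | one rational point | $\nu_0$ |
| split | $1<n\mid q-1$ | $\varphi(n)q(q+1)/2$ | two rational points | $\nu_+$ |
| nonsplit | $1<n\mid q+1$ | $\varphi(n)q(q-1)/2$ | two conjugate points | $\nu_-$ |

Each unipotent element is conjugate to $x\mapsto x+1$. Each split element is conjugate to $x\mapsto\zeta x$ for some $\zeta\in k^*$ of order $n$.

## 3. Places of a cyclic quotient

Let $\gamma$ have order $n$, let $\Gamma=\langle\gamma\rangle$, and let $\nu$ be as in the table. Let $U$ be $\mathbb P^1$ if $\gamma=1$, and the complement of the fixed points of $\gamma$ otherwise. Then $|U(\mathbb F_{q^d})|=\nu(d)$.

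All nontrivial powers of $\gamma$ have the same fixed points. Hence $U\to U'=U/\Gamma$ is an étale Galois cover with group $\Gamma$. Let $Q$ be a closed point of $U'$ of degree $d$ whose Frobenius element has order $f$. Above $Q$ there are $n/f$ places of $K$, each of degree $df$.

**Lemma 1.** *The number of such points $Q$ is $b_{n,\nu}(d,f)$. Moreover, $|U'(\mathbb F_{q^d})|=\nu(d)$.*

*Proof.* Let $\delta\in\Gamma$ and $D\ge1$. In $\mathbb P^1\times\mathbb P^1$, the graphs of $\delta$ and of $z\mapsto z^{q^D}$ have intersection number $q^D+1$. They meet transversally, since the second map has zero differential and $\delta$ is an automorphism. So the equation $z^{q^D}=\delta z$ has exactly $q^D+1$ solutions in $\mathbb P^1(\bar k)$.

The solutions outside $U$ are the $\mathbb F_{q^D}$-points of $\mathbb P^1\setminus U$. Thus $\nu(D)$ solutions lie in $U$. It follows that each $\delta$ is the Frobenius element of exactly $\nu(D)/n$ points of $U'(\mathbb F_{q^D})$. This proves the second assertion.

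In the group ring $\mathbb Q[\Gamma]$, put $B_d=\sum_{\deg Q=d}[\mathrm{Frob}_Q]$ and $\Sigma=\sum_\delta[\delta]$. Define linear maps $\theta_j$ by $\theta_j[\delta]=[\delta^j]$. We have shown that

$$\sum_{d\mid D}d\,\theta_{D/d}(B_d)=\frac{\nu(D)}n\,\Sigma .$$

Since $\theta_i\theta_j=\theta_{ij}$, Möbius inversion gives

$$B_d=\frac1{dn}\sum_{j\mid d}\mu(j)\,\nu(d/j)\,\theta_j(\Sigma).$$

Now $\theta_j(\Sigma)$ is $(j,n)$ times the sum of the elements of the subgroup of order $n/(j,n)$. This subgroup has $\varphi(f)$ elements of order $f$ if $(j,n)\mid n/f$, and none otherwise. Summing the coefficients of the elements of order $f$ proves the lemma. ∎

## 4. Elements of order prime to $p$

**Proposition 2.** *We have $F(1,1)=p\,\Pi_{1,\nu_1}$. If $\gamma$ has order $n>1$ prime to $p$, then*

$$
\sum_{\lambda^n=1}F(\lambda,\gamma)=\begin{cases}\Pi_{n,\nu_+}\sum_a\varepsilon_aR_1(n,a)R_1(n,-a)&\text{if $\gamma$ is split},\\[2pt] \Pi_{n,\nu_-}\sum_a\varepsilon_aR_2(n,a)&\text{if $\gamma$ is nonsplit},\end{cases}
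$$

*with $a$ and $\varepsilon_a$ as in Theorem B.*

*Proof.* We allow $n=1$. Fix $\lambda\in\mathbb F_p^*$ with $\lambda^n=1$. Since $p\nmid n$, taking the $\lambda$-eigenspace of $\gamma$ is an exact functor on $\mathbb F_p[\Gamma]$-modules.

Apply this functor to (2). Then $F(\lambda,\gamma)$ is a product of one factor for $A_0$ and one factor for each $\Gamma$-orbit of places. The factor for $A_0$ is $p$ if $\lambda=1$, and $1$ otherwise.

*Orbits in $U$.* Let $Q\in U'$ have degree $d$ and Frobenius element of order $f$. Filter $M=\bigoplus_{P\mid Q}A_P$ by the submodules $\bigoplus_{P\mid Q} A_P^{\le e}$. A uniformizer at $Q$ is $\Gamma$-invariant, and is a uniformizer at every $P\mid Q$. By (3), the $e$-th graded piece is zero if $p\mid e$, and otherwise is isomorphic to the sum of the residue fields $\bigoplus_{P\mid Q}k(P)$.

Apply the normal basis theorem to $k(P)/k(Q)$ and induce from the decomposition group. This shows that $\bigoplus_{P\mid Q}k(P)$ is a free $k(Q)[\Gamma]$-module of rank one. Its $\lambda$-eigenspace therefore has $q^d$ elements.

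An eigenvector in $M$ has the same break at all $P\mid Q$. By exactness, for $p\nmid e$ there are $c(d,e)$ eigenvectors of break $e$. The factor for $Q$ is thus $1+\sum_{p\nmid e} c(d,e)X_{df,e}^{n/f}$. By Lemma 1, the product of these factors is $\Pi_{n,\nu}$. This settles the case $n=1$.

*Fixed places.* Let $P\notin U$, and put $d=\deg P$. The element $\gamma$ fixes each geometric point of $P$, so it acts trivially on $k(P)$. It acts on $\mathfrak m_P^{-1}/\mathcal O_P$ as multiplication by a primitive $n$-th root of unity $\zeta_P\in k(P)$. Hence it acts on the $e$-th graded piece in (3) as multiplication by $\zeta_P^e$.

Write $\lambda=\zeta_P^a$. As $\lambda$ varies, $a$ runs exactly over the solutions of $(p-1)a=0$ in $\mathbb Z/n$. The $\lambda$-eigenspace of the $e$-th graded piece is the whole piece if $e\equiv a\pmod n$, and zero otherwise. The factor for $P$ is therefore $R_d(n,a)$.

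In the nonsplit case there is one such place, of degree $2$. In the split case there are two such places, of degree $1$, and their multipliers $\zeta_P$ are inverse to each other. This gives the stated formulas. ∎

## 5. Elements of order $p$

Let $\gamma x=x+1$. Put $t=x^p-x$, $K'=k(t)=K^\Gamma$ and $A'=K'/\wp K'$. Not every invariant class comes from $A'$. The next lemma, an explicit form of the inflation–restriction sequence, supplies the missing classes.

**Lemma 3.** *There is a polynomial $u_0\in\mathbb F_p[x]$ of degree $p(p-1)+1$ such that*

$$\rho:A'\oplus\mathbb F_p\to A,\qquad(u',s)\mapsto u'+su_0,$$

*has image $A^\Gamma$ and kernel of order $p$.*

*Proof.* Write $\operatorname{Tr}=\operatorname{Tr}_{K/K'}$. If the class of $u\in K$ is invariant, then $\gamma u-u=\wp v$ for some $v\in K$. Taking traces gives $\wp(\operatorname{Tr}v)=0$, so $\operatorname{Tr}v\in\mathbb F_p$.

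The element $v$ is unique up to adding an element of $\mathbb F_p$, and replacing $u$ by $u+\wp z$ changes it by $\gamma z-z$. Neither change affects the trace. So $\tau(u)=\operatorname{Tr}v$ defines a homomorphism $\tau:A^\Gamma\to\mathbb F_p$, which vanishes on the image of $A'$.

Conversely, if $\tau(u)=0$, the additive form of Hilbert's Theorem 90 gives $v=\gamma z-z$ for some $z\in K$. Then $u-\wp z\in K'$. Hence $\ker\tau$ is the image of $A'$. The kernel of $A'\to A$ is $\mathbb F_p\,t$, by Artin–Schreier theory.

It remains to find $u_0$ of the stated degree, with invariant class and $\tau(u_0)\ne0$. For $0\le r\le p-2$, choose $\beta_r\in\mathbb F_p[x]$ of degree $r+1$ with $\beta_r(x+1)-\beta_r(x)=x^r$. This is possible because the difference operator lowers each of the degrees $1,\dots,p-1$ by exactly one. Put

$$u_0=\sum_{i=1}^{p-1}\binom{p-1}{i}\,t^i\,\beta_{p-1-i}(x).$$

Then $\gamma u_0-u_0=(x+t)^{p-1}-x^{p-1}=\wp(x^{p-1})$, and so

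$$\tau(u_0)=\sum_{i\in\mathbb F_p}(x+i)^{p-1}=-1.$$

The $i$-th summand of $u_0$ has degree $(p-1)i+p$. Thus $\deg u_0=p(p-1)+1$. ∎

**Proposition 4.** *We have $F(1,\gamma)=\Lambda\,\Pi_{p,\nu_0}$.*

*Proof.* By Lemma 3, $F(1,\gamma)=\frac1p\sum_{(u',s)}w(\rho(u',s))$. By (2) for $K'$, each finitely supported family of local components $(u'_Q)$ comes from exactly $p$ classes $u'$. Hence $F(1,\gamma)$ is the sum of the weights over all such families and all $s\in\mathbb F_p$.

Let $Q$ be a finite place of $K'$. Then $K/K'$ is unramified at $Q$, and $u_0$ is regular above $Q$. So the break of $\rho(u',s)$ at each $P\mid Q$ equals the break of $u'_Q$. By Lemma 1, the finite places contribute $\Pi_{p,\nu_0}$.

The break at infinity depends only on the pair $(u'_\infty,s)$. Put $\psi(j)=p(j-1)+1$.

* Suppose that $u'_\infty$ has break $j\ge2$, so that $p\nmid j$. Represent it by a polynomial $\alpha t^j+\cdots$ of degree $j$. As a polynomial in $x$, this is $\alpha x^{pj}-j\alpha x^{\psi(j)}$ plus terms of degree less than $\psi(j)$. Modulo $\wp K$, the first term equals $\alpha^{1/p}x^j$, and $j<\psi(j)$. So the image in $A_\infty$ has break $\psi(j)$.
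* Suppose that $u'_\infty=\alpha t$ with $\alpha\in k$. Its image is the class of $(\alpha^{1/p}-\alpha)x$. This has break $0$ if $\alpha\in\mathbb F_p$, and break $1=\psi(1)$ otherwise.
* If $s\ne0$, then $su_0$ has break $\psi(p)$. This differs from all the breaks above, so no cancellation can occur.

Thus every break that occurs is $0$ or of the form $\psi(j)$, and exactly $p$ pairs give break $0$. For $j\ge1$, a pair gives break at most $\psi(j)$ exactly when $u'_\infty$ has break at most $j$ and either $s=0$ or $j\ge p$. There are $\ell_j$ such pairs. The contribution of infinity is therefore $\Lambda$. ∎

**Proof of Theorem B.** For unipotent $\gamma$, the condition $\lambda^p=1$ forces $\lambda=1$. Insert Propositions 2 and 4 into (4), using the numbers of elements listed in Section 2. ∎

## 6. Proof of Theorem A

Let $p=2$, so that only $a=0$ occurs in Theorem B. Substitute $X_{d,e}=T^{d(e+1)/2}$. By (1), the type of a curve of genus $g$ becomes $T^{g+1}$. Hence $\operatorname{hyp}(g,q)$ is the coefficient of $T^{g+1}$ in $\mathcal N$.

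Write $S=T^n$. The factor of $\Pi_{n,\nu}$ attached to a point of $U'$ of degree $d$ becomes

$$1+\sum_{i\ge1}(q^d-1)q^{d(i-1)}S^{di}=\frac{1-S^d}{1-q^dS^d}.$$

So $\Pi_{n,\nu}=Z(qS)/Z(S)$, where $Z$ is the zeta function of $U'$. By Lemma 1, $Z(S)=\exp\sum_d\nu(d)S^d/d$. This gives

$$
\Pi_{1,\nu_1}=\frac{1-T}{1-q^2T},\qquad
\Pi_{2,\nu_0}=\frac{1-qT^2}{1-q^2T^2},\qquad
\Pi_{n,\nu_\pm}=\frac{(1\mp qS)(1-qS)}{(1\mp S)(1-q^2S)}.
$$

Summing geometric series in the definitions of $R_d$ and $\Lambda$ gives

$$
R_d(n,0)=1+\frac{(q^d-1)T^{d(n+1)/2}}{1-q^dS^d},\qquad
\Lambda=2+(q-2)T+qT^2+\frac{2q(q-1)T^3}{1-qT^2}.
$$

We now take the coefficient of $T^{g+1}$, for $g\geq2$, in each of the four parts of $\mathcal N$.

**The identity** contributes $2(q^{2g+2}-q^{2g})/(q^3-q)=2q^{2g-1}$.

**The unipotent elements** contribute the coefficient of $T^{g+1}$ in

$$\frac{\Lambda\,\Pi_{2,\nu_0}}q=\frac{2+(q-2)T-qT^2+q^2T^3-q^2T^4}{q\,(1-q^2T^2)}.$$

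This coefficient is $q^{g-1}(q-1)$ for even $g$, and $q^{g-2}(2q^2-q-1)$ for odd $g$. In both cases it equals $I_g$.

**The split elements of order $n$** contribute $\varphi(n)/(q-1)$ times the coefficient of $T^{g+1}$ in

$$\Pi_{n,\nu_+}R_1(n,0)^2=1+\frac{(q-1)^2(1+T)S+2(q-1)T^{(n+1)/2}(1-qS)}{(1-S)(1-q^2S)}.$$

**The nonsplit elements of order $n$** contribute $\varphi(n)/(q+1)$ times the coefficient of $T^{g+1}$ in

$$\Pi_{n,\nu_-}R_2(n,0)=1+\frac{(q^2-1)(1+T)S}{(1+S)(1-q^2S)}.$$

To evaluate the last two contributions, use

$$
\frac{S}{(1\mp S)(1-q^2S)}=\sum_{i\ge0}\frac{q^{2i}-(\pm1)^i}{q^2\mp1}S^i,\qquad
\frac{1-qS}{(1-S)(1-q^2S)}=\sum_{i\ge0}\frac{q^{2i+1}+1}{q+1}S^i.
$$

The monomials $S^i$, $TS^i$ and $T^{(n+1)/2}S^i$ equal $T^{g+1}$ exactly when $ni=g+1$, $ni=g$ and $n(2i+1)=2g+1$, respectively. This yields the sums in Theorem A and proves the formula for $\operatorname{hyp}(g,q)$.

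**Self-dual curves.** The hyperelliptic twist is addition of the nonzero element of $A_0$. So $\mathrm{PGL}_2(k)$ has $(\operatorname{hyp}+\operatorname{sd})/2$ orbits on the classes of genus $g$ in $A/A_0$. Apply Burnside's lemma to $A/A_0$, multiply by $2$, and subtract Burnside's formula for $A$. We obtain

$$\operatorname{sd}(g,q)=\frac1{q^3-q}\sum_\gamma\#\{u\in A\text{ of genus }g:\ \gamma u-u\in A_0\setminus\{0\}\}.$$

If $\gamma$ has order $n$ and $\gamma u-u=\kappa\in A_0$, then $n\kappa=0$. So elements of odd order contribute nothing.

Now let $\gamma x=x+1$, and choose $\kappa\in k\setminus\wp k$. The classes to be counted lie in the coset $\kappa x+A^\Gamma$, and all classes of genus $g$ in this coset are counted. In the proof of Proposition 4, adding $\kappa x$ can change only the break at infinity, and only for the $q$ pairs $(\alpha t,0)$. Each of these now has break $1$, because $\alpha^{1/2}+\alpha+\kappa\ne0$.

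Thus $\Lambda$ is replaced by $\Lambda-2+2T$, and $\operatorname{sd}(g,q)$ is the coefficient of $T^{g+1}$ in

$$\frac{(\Lambda-2+2T)\,\Pi_{2,\nu_0}}q=\frac{T+T^2+(q-2)T^3-qT^4}{1-q^2T^2}.$$

This is $q^{g-2}(q^2+q-2)$ for even $g$, and $q^{g-2}(q-1)$ for odd $g$. ∎

## 7. Examples

For $q=2^m$, Theorem A gives the following formulas.

| $g$ | $\operatorname{hyp}(g,q)$ |
|---|---|
| 2 | $2q^3+q^2+q-2+[8]_{4\mid m}$ |
| 3 | $2q^5+2q^3-q^2+q-2+[12]_{3\mid m}$ |
| 4 | $2q^7+q^4-q^3+[4q^2]_{2\mid m}+[12]_{6\mid m}$ |
| 5 | $2q^9+2q^5-q^4+q^3-2q^2-2q+2+[8(q-1)]_{2\mid m}+[20]_{10\mid m}$ |

The first row is the formula of [CNP]. For $q=2$ and $g=2,\dots,6$, the theorem gives $20$, $76$, $264$, $1070$, $4134$. The last value agrees with the computer census [HKL, Table 1].

The five rows of the table of ramification types in [CNP] are the coefficients of $X_{1,1}^3$, $X_{1,1}X_{2,1}$, $X_{3,1}$, $X_{1,1}X_{1,3}$ and $X_{1,5}$ in Theorem B. For instance, the elements of orders $1$, $2$, $3$ contribute to the first coefficient

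$$\tfrac13(q-1)^3+\tfrac12(q-1)(q-2)+\tfrac23(q-1)=\tfrac16\,q(q-1)(2q-1).$$

The last row extends to all $g\ge2$ by taking the coefficient of $X_{1,2g+1}$. The number of hyperelliptic curves of genus $g$ and $2$-rank zero is

$$2q^{g-1}+\big[2(q-1)q^{g/2-1}\big]_{2\mid g}+2\sum_{1<n\mid(2g+1,\,q-1)}\varphi(n)\,q^{(2g+1-n)/(2n)}.$$

## 8. Proof of Theorem C

We use two standard facts.

**(a)** *A curve of genus zero over a perfect field of characteristic $2$ is isomorphic to $\mathbb P^1$.* Such a curve is a smooth conic. In suitable coordinates it is $f(X,Y)+cZ^2=0$, with $f$ a quadratic form and $c\ne0$. Extracting a square root gives a rational point.

**(b)** *The scheme of isomorphisms between two curves of genus at least $2$ over a field is finite and unramified* [DM, Theorem 1.11]. Hence, for curves over a separably closed field, every isomorphism over the algebraic closure is already defined over that field.

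Write $G_k$ for the absolute Galois group of $k$.

### Part 1 for perfect $k$

We follow the argument of [DE]. Let $L=\bar k(C)$ and $G=\operatorname{Aut}(C)$, and let $E$ be the group of all $k$-automorphisms of the field $L$. The hypothesis gives an exact sequence

$$1\to G\to E\to G_k\to1.$$

A model of $C$ over a finite extension $k_1$ of $k$ embeds $G_{k_1}$ in $E$ as a subgroup of finite index. So $E$ has finite orbits on $L$, and $L/L^E$ is a Galois extension with group $E$. By Galois theory, $L^E\cap\bar k=k$ and $\bar kL^E=L^G$. Thus $L^E$ is the function field of a $k$-model $B$ of $C/G$. By (a), $B\cong\mathbb P^1_k$.

We claim that some closed subgroup $E_0\subset E$ maps isomorphically onto $G_k$. If $k$ is finite, this holds because $G_k\cong\widehat{\mathbb Z}$ is a free profinite group. If $k$ is infinite, choose a point of $B(k)$ outside the branch locus of $C\to B_{\bar k}$. The group $E$ preserves the fibre above this point, and $G$ acts simply transitively on the fibre. We may therefore take for $E_0$ the decomposition group of a point of the fibre.

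Now $L^{E_0}\cap\bar k=k$ and $\bar kL^{E_0}=L$. So $L^{E_0}$ is the function field of a $k$-model of $C$. If $C$ is hyperelliptic, the quotient of this model by the hyperelliptic involution is $\mathbb P^1_k$, by (a). This gives an equation $y^2+y=u(x)$.

### Part 1 for arbitrary $k$

Let $k'\subset\bar k$ be the perfect closure of $k$. Restriction identifies $G_{k'}$ with $G_k$. By the perfect case, $C_{\bar k}$ has a model over $k'$. This model gives a continuous family of isomorphisms

$$f_\sigma:{}^\sigma C_{\bar k}\to C_{\bar k}\quad(\sigma\in G_k),\qquad f_{\sigma\sigma'}=f_\sigma\circ{}^\sigma\! f_{\sigma'}.$$

By (b), every $f_\sigma$ is defined over the separable closure $\Omega$. The family is therefore a Galois descent datum for $C$ relative to $\Omega/k$. By Weil's theorem [We], Galois descent data on projective varieties are effective. So $C$ has a model over $k$.

### Part 2

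Let $g$ be the genus of $C$. Let $\mathcal H$ be the Hilbert scheme over $\mathbb F_2$ of subschemes of $\mathbb P^{5g-6}$ with the Hilbert polynomial of a tricanonical curve. The tricanonical images of $C$ form one $\mathrm{PGL}_{5g-5}$-orbit $O$ in $\mathcal H_\Omega$. Let $Y$ be the closure of $O$, with its reduced structure. Then $Y$ is integral and $O$ is open in $Y$.

Every closed subscheme of $\mathcal H_\Omega$ has a smallest field of definition [EGA, 4.8.11]. Let $M\subset\Omega$ be that of $Y$, and let $Y_M\subset\mathcal H_M$ be the corresponding model.

Suppose that $C$ has a model over a subfield $M'\subset\Omega$. This model gives a point of $O$ defined over $M'$. The scheme-theoretic image of the orbit map of this point commutes with extension of the base field. Over $\Omega$ the image is reduced, because $\mathrm{PGL}_{5g-5}$ is smooth, so it equals $Y$. Thus $Y$ is defined over $M'$, and $M\subset M'$.

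It remains to show that $C$ has a model over $M$. The scheme $Y_M$ is geometrically integral, so its points over the separable closure $M^s\subset\Omega$ are dense in $Y$. Choose such a point $z$ in $O$. It gives a model $C_1$ of $C$ over $M^s$.

For $\sigma\in G_M$, the orbits of $z$ and $\sigma z$ are both open and dense in $Y_M\otimes_M\bar M$. They therefore coincide, and ${}^\sigma C_1\cong C_1$ over $\bar M$. By (b), this isomorphism is defined over $M^s$. Part 1 now gives a model over $M$. ∎

## References

* [Be] J. Bergström, *Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves*, arXiv:math/0611813.
* [BM] M. Borodin, L. May, *On Weil polynomials of hyperelliptic curves over finite fields of characteristic 2*, arXiv:2508.16886.
* [CNP] G. Cardona, E. Nart, J. Pujolàs, *Curves of genus two over fields of even characteristic*, Math. Z. 250 (2005), 177–201; arXiv:math/0210105.
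* [DE] P. Dèbes, M. Emsalem, *On fields of moduli of curves*, J. Algebra 211 (1999), 42–56.
* [DM] P. Deligne, D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969), 75–109.
* [Dr] D. Dragutinović, *Computing binary curves of genus five*, arXiv:2202.07809.
* [EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, seconde partie*, Publ. Math. IHÉS 24 (1965).
* [HKL] Y. Huang, K. S. Kedlaya, J. B. Lau, *A census of genus 6 curves over $\mathbb F_2$*, arXiv:2402.00716.
* [HP] A. M. Ho, R. Pries, *A mass formula for Artin–Schreier curves over finite fields*, arXiv:2203.10187.
* [Hu] B. Huggins, *Fields of moduli of hyperelliptic curves*, arXiv:math/0407088.
* [Ko] S. Koizumi, *The fields of moduli for polarized abelian varieties and for curves*, Nagoya Math. J. 48 (1972), 37–55.
* [LMNX] A. López, D. Maisner, E. Nart, X. Xarles, *Orbits of Galois invariant $n$-sets of $\mathbb P^1$ under the action of $\mathrm{PGL}_2$*, Finite Fields Appl. 8 (2002), 193–206.
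* [Me] J.-F. Mestre, *Construction de courbes de genre 2 à partir de leurs modules*, in Effective Methods in Algebraic Geometry, Progr. Math. 94, Birkhäuser, 1991, 313–334.
* [Na] E. Nart, *Counting hyperelliptic curves*, Adv. Math. 221 (2009), 774–787; arXiv:math/0703549.
* [NS] E. Nart, D. Sadornil, *Hyperelliptic curves of genus three over finite fields of even characteristic*, Finite Fields Appl. 10 (2004), 198–220.
* [St] H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Springer, 2009.
* [We] A. Weil, *The field of definition of a variety*, Amer. J. Math. 78 (1956), 509–524.
* [Xa] X. Xarles, *A census of all genus 4 curves over the field with 2 elements*, arXiv:2007.07822.
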